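\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbM}{\mathbb M}
\newcommand{\calM}{\mathcal M}
\newcommand{\calC}{\mathcal C}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Ig}{\mathrm{Ig}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Newton strata of type D]{Dimensions of Newton strata for definite
quaternion multiplication at a ramified prime}
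\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a definite quaternion algebra over $\Q$ ramified at an odd prime
$p$. We give a closed formula, in every rank, for the dimension of every Newton
stratum in the moduli space of separably polarized abelian varieties with
multiplication by $B$ in characteristic $p$, and for the dimension of every
associated Rapoport--Zink space. The supersingular locus has asymptotically
three quarters of the dimension of the Shimura variety, and its largest
components come from classical Deligne--Lusztig varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The special fiber of a PEL moduli space is divided into Newton strata. At a
prime of good reduction their dimensions are known, through the work of Li and
Oort \cite{LO}, de Jong and Oort \cite{dJO}, Viehmann \cite{V1,V2}, Hamacher
\cite{Ham} and Zhu \cite{Zhu}. At a prime of bad reduction there is no general
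closed formula, and least is known when the group is not quasi-split; see
\cite{Rap} and \cite[\S1.3]{Sad1}.

Type D moduli spaces at a prime which ramifies in the quaternion algebra are a
basic example. Yu \cite{Yu} classified the isogeny classes of the relevant
$p$-divisible groups in every rank $m$, and computed the dimensions of the
special fibers for $m=1$ and center $\Q$. He expected that higher ranks would
behave differently. This paper treats all ranks, for center $\Q$ and separable
polarizations.

Fix an odd prime $p$ and a definite quaternion algebra $B$ over $\Q$ which is
ramified at $p$. Let $*$ be its canonical involution and $O_B$ an order that is
maximal at $p$. For $D$ prime to $p$, let $\calM_D$ be the moduli scheme over
$k=\overline\F_p$ of abelian varieties $A$ of dimension $2m$ equipped with a
polarization $\lambda$ of degree $D^2$, an action $\iota:O_B\to\End(A)$
satisfying $\lambda\iota(b^*)=\iota(b)^t\lambda$, and a rigidifying level
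structure prime to $pD$. Put $\calM=\coprod_D\calM_D$.

The subring $\Z_{p^2}\subset O_B\otimes\Z_p$ splits $\mathrm{Lie}(A)$ into two
eigenspaces. Their dimensions $a=(a_0,a_1)$, with $a_0+a_1=2m$, define open and
closed subschemes $\calM^a$. The determinant condition cuts out
$\calM_K=\calM^{(m,m)}$ \cite[Lemma 5.2]{Yu}. The corresponding Shimura
varieties have dimension $m(m-1)/2$.

We address two problems.
\begin{itemize}
\item[\bf(a)] Find the dimension of every Newton stratum of $\calM^a$.
\item[\bf(b)] Describe the largest components of the supersingular locus of
$\calM_K$.
\end{itemize}

\subsection{Part (a)}
Let $W=W(k)$ and $K_0=W[1/p]$, with Frobenius $\sigma$. A \emph{quadratic
isocrystal} is an isocrystal $(V,\Phi)$ with a non-degenerate symmetric form
such that $(\Phi x,\Phi y)=\sigma(x,y)$. The isogeny class of
$(A,\lambda,\iota)[p^\infty]$ amounts to a quadratic isocrystal of rank $2m$
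(Section~\ref{sec:dieu}). Its slopes are $\pm\nu_1,\dots,\pm\nu_m$ with
$\frac12\ge\nu_1\ge\dots\ge\nu_m\ge0$. The slopes of $A$ are the numbers
$\frac12\pm\nu_i$, each taken twice.

Let $V$ be any quadratic isocrystal with such slopes, and let
$\calM^a_V\subset\calM^a$ be its Newton stratum. The points of the associated
Rapoport--Zink space, with multiplier $1$, form the set of lattices
\begin{equation}\label{eq:X}
X^a(V)=\left\{\Lambda\subset V\ \middle|\
\begin{array}{l}
p\Lambda^\vee\subset\Lambda\subset\Lambda^\vee,\quad
\length\Lambda^\vee/\Lambda=a_1,\\
\Phi\Lambda\subset\Lambda^\vee,\quad p\Phi\Lambda^\vee\subset\Lambda
\end{array}\right\}.
\end{equation}
The slope decomposition and the Witt decomposition give
\begin{equation}\label{eq:witt}
V=(N\oplus N^\vee)\perp V_\an .
\end{equation}
Here $N$ and $N^\vee$ are totally isotropic sub-isocrystals, $N$ has slopes in
$[0,\frac12]$, and $V_\an$ is the base change of an anisotropic quadratic space
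over $\Q_p$. Diagonalize that space with entries of valuation $0$ or $1$, and
let $c_j\le2$ be the number of entries of valuation $j$. Write
$N=\bigoplus N_i$, where $N_i$ is simple of rank $h_i$ and slope $e_i/h_i$. Put
$\kappa_i=h_i-2e_i$, $e=\sum e_i$, $\kappa=\sum\kappa_i$, and
\[
\delta(N)=\sum_i\frac{(e_i-1)(\kappa_i-1)}2+
\sum_{i<j}\min(e_i\kappa_j,e_j\kappa_i),\qquad
\ell(V)=2\sum_{i=1}^m(m-i)\nu_i .
\]

\begin{thm}\label{main}
Put $w_j=(a_j-c_j)/2-e$ for $j=0,1$, and $w=\min(w_0,w_1)$.
\begin{enumerate}
\item The space $X^a(V)$ is non-empty if and only if $w_0$ and $w_1$ are
non-negative integers. In that case
\begin{align*}
\dim X^a(V)={}&\delta(N)+w_0w_1+w\max(w_0+c_0,w_1+c_1)-\frac{w(w+1)}2\\
&+\lfloor c_1/2\rfloor(w_0-w)+\lfloor c_0/2\rfloor(w_1-w).
\end{align*}
\item The stratum $\calM^a_V$ is non-empty if and only if $X^a(V)$ is. Every
non-empty $\calM^a_V\cap\calM_D$ has dimension $\dim X^a(V)+\ell(V)$.
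\end{enumerate}
\end{thm}

Under the determinant condition the formula is shorter.

\begin{cor}\label{det}
The stratum of $V$ in $\calM_K$ is non-empty if and only if $c_0\equiv m\pmod2$.
With $r=\lfloor m/2\rfloor-e$, its dimension is
\[
\ell(V)+\delta(N)+\frac{r(3r+\theta)}2,\qquad
\theta=\begin{cases}
\phantom{-}1&\text{if $m$ is odd},\\
-1&\text{if $m$ is even and }\dim V_\an\le2,\\
-3&\text{if }\dim V_\an=4.
\end{cases}
\]
\end{cor}

The proof passes to the parabolic subgroup stabilizing $N$, which leaves a
problem about lattice chains $M$ in $N$. The operation $M\mapsto M+\Phi M$ has
fibers inside Grassmannians whose dimensions telescope. This reduces us to
$\Phi$-stable chains. These are modules over the two operators $\Phi$ and
$p\Phi^{-2}$, and a count of parameters gives $\delta(N)$. That number is the
dimension of the \emph{unramified} Rapoport--Zink space of a different
$p$-divisible group, whose simple factors have dimension $e_i$ and codimension
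$\kappa_i$. An explicit family attains all the upper bounds at once.

\subsection{Part (b)}
Put $n=\lfloor m/2\rfloor$.

\begin{thm}[Corollary~\ref{det} and Theorem~\ref{ss}]\label{ssintro}
The supersingular locus of $\calM_K$ has dimension $mn-n(n+1)/2$. For $m\ge2$,
each component of this dimension is, up to perfection, the image of a component
of
\[
\{E\subset\Omega\otimes k\mid \dim E=n,\ (E,E)=(E,\sigma E)=0\},
\]
where $\Omega$ is a non-degenerate quadratic space of dimension $m+2n$ over
$\F_p$.
\end{thm}

\begin{remark}
(1) For $m=1,2,3,\dots$ the dimensions are the generalized pentagonal numbers
$0,1,2,5,7,12,15,22,\dots$. They grow like $3m^2/8$. At a prime of good
reduction they grow like $m^2/4$.

(2) Dimension need not decrease as the Newton polygon becomes more special. Let
$m\ge5$ be odd and let $N$ be simple of slope $1/(m-1)$. By
Corollary~\ref{det} this stratum has dimension $m+(n-1)(3n-2)/2$, which is
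$n-2$ less than that of the supersingular locus. Its closure therefore contains
none of the components in Theorem~\ref{ssintro}.
\end{remark}

Among earlier results at bad primes, non-emptiness of unions of affine
Deligne--Lusztig varieties was settled by He \cite{He}. G\"ortz and Yu \cite{GY}
studied the dimension of the supersingular locus in Siegel moduli spaces with
Iwahori level. Basic loci are understood in the fully Hodge--Newton decomposable
cases \cite{GHN}, and those of extremal dimension are classified in \cite{GHR}.
The formulas of He and Q.~Yu \cite{HY} and of Sadhukhan \cite{Sad1,Sad2} need
regularity assumptions on the cocharacter which fail here. For $m\le4$,
exceptional isomorphisms relate our groups to forms of $\mathrm{GL}_2$ and to
the groups whose basic loci are studied in \cite{RTW,HZ}. Oki \cite{Oki} and
Wang \cite{Wang} treated indefinite quaternion algebras in rank two.

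Several tools are borrowed. Reduction to a Levi subgroup through a Lang map
comes from \cite{GHKR,V2}, and order sets of lattices from \cite{dJO,V1}.
Repeatedly adding Frobenius translates to a lattice is classical \cite{LO,RZ}.
The passage from Rapoport--Zink spaces to Newton strata is the product structure
of Oort \cite{Oort} and Mantovan \cite{Man}, in the form given by Caraiani and
Scholze \cite{CS} and Kim \cite{Kim}.

\section{Dieudonn\'e modules and lattice chains}

\subsection{Chains}
A \emph{chain} $M$ in a $K_0$-vector space is a decreasing sequence of lattices
$(M_i)_{i\in\Z}$ with $M_{i+2}=pM_i$. Repetitions are allowed. Put
$\gr_iM=M_i/M_{i+1}$. The \emph{type} of $M$ is $(\dim\gr_0M,\dim\gr_1M)$.

The chain is determined by the function $v_M(x)=\max\{i\mid x\in M_i\}$. Put
$\omega=2\,\mathrm{ord}_p$. A basis $(x_i)$ is \emph{adapted} to $M$ if
$v_M(\sum\alpha_ix_i)=\min_i(\omega(\alpha_i)+v_M(x_i))$. Any two chains have a
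common adapted basis, and every subspace has a complement along which a given
chain splits \cite{GI}. Chains $M,M'$ are \emph{neighbors} if
$|v_M-v_{M'}|\le1$. For an isocrystal $H$, let $Z(H)$ be the set of chains $M$
in $H$ such that $M$ and $\Phi M$ are neighbors.

A chain $\Lambda$ in a quadratic space is \emph{self-dual} if
$\Lambda_i^\vee=\Lambda_{-1-i}$ for all $i$. For $v=v_\Lambda$, and writing
$\omega(x,y)$ for $\omega((x,y))$, this means
\begin{equation}\label{eq:dual}
v(x)=\min_{y\ne0}\bigl(\omega(x,y)-v(y)\bigr).
\end{equation}
The form $p^{-i}(\ ,\ )$ is then non-degenerate on $\gr_i\Lambda$. By duality,
two self-dual chains $\Lambda,\Lambda'$ are neighbors as soon as
$v_\Lambda\ge v_{\Lambda'}-1$.

Let $X(V)$ be the set of self-dual chains in $Z(V)$. The map
$\Lambda\mapsto\Lambda_0$ identifies its part of type $a$ with the set $X^a(V)$
of \eqref{eq:X}. Replacing the form by $p^{-1}(\ ,\ )$ and $\Lambda_i$ by
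$\Lambda_{i+1}$ preserves all these notions and exchanges the two parities. We
call this the \emph{shift}.

\subsection{Dieudonn\'e modules}\label{sec:dieu}
As in \cite[\S\S4--5]{Yu}, write $O_B\otimes\Z_p=\Z_{p^2}[\Pi]$ with $\Pi^2=-p$
and $\Pi^*=-\Pi$. The covariant Dieudonn\'e module of a point of $\calM$ splits
under $\Z_{p^2}$ as $\bbM^0\oplus\bbM^1$. The summands are isotropic and
mutually dual for the polarization form $\langle\ ,\ \rangle$. They are
exchanged by $\mathsf F$, $\mathsf V$ and $\Pi$. Put
\[
V=\bbM^0[1/p],\quad \Phi=\Pi^{-1}\mathsf F,\quad
(x,y)=\langle x,\Pi y\rangle,\quad \Lambda_0=\bbM^0,\quad\Lambda_1=\Pi\bbM^1 .
\]
The form is symmetric because $\Pi^*=-\Pi$, and $(\Phi x,\Phi y)=\sigma(x,y)$
because $(\Pi^{-1})^*=\Pi/p$. The rational Dieudonn\'e module with its
structure is recovered as $V\oplus\Pi V$.

Perfectness of $\langle\ ,\ \rangle$ says that $\Lambda$ is self-dual.
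Stability under $\mathsf F=\Pi\Phi$ and $\mathsf V=-\Pi\Phi^{-1}$ says that
$\Lambda$ and $\Phi\Lambda$ are neighbors. Since $\Phi$ preserves volumes,
$\bbM^0/\mathsf V\bbM^1=\Lambda_0/\Phi^{-1}\Lambda_1$ has the same length as
$\gr_0\Lambda$. So $X^a(V)$ is the set of self-dual $O_B$-stable Dieudonn\'e
lattices of Lie type $a$.

\subsection{Split chains}
Let $V=(N\oplus N^\vee)\perp V'$ be a $\Phi$-stable decomposition with $N$ and
$N^\vee$ totally isotropic. Let $M$ be a chain in $N$ with adapted basis
$(x_i)$, and let $(x_i^*)$ be the dual basis of $N^\vee$. Let $\Lambda'$ be a
self-dual chain in $V'$. Setting $v(x_i^*)=-v(x_i)$ and taking the direct sum
gives a self-dual chain $[M,\Lambda']$ in $V$.

The unipotent radical $U$ of the stabilizer of $N$ consists of the isometries
$u=u(s,t)$, where $s=\sum x_i\otimes s_i\in N\otimes V'$ and
$t=(t_{ij})\in\wedge^2N$ is an alternating matrix. They fix $N$ pointwise and
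satisfy
\begin{equation}\label{eq:u}
uy=y+\sum_i(s_i,y)x_i\quad(y\in V'),\qquad
ux_j^*=x_j^*-s_j+\sum_i\bigl(t_{ij}-\tfrac12(s_i,s_j)\bigr)x_i .
\end{equation}
Write $\Phi(u)=\Phi u\Phi^{-1}$. There is a bilinear map $\beta$ such that
\begin{equation}\label{eq:heis}
u^{-1}\Phi(u)=u\bigl(\Phi s-s,\ \Phi t-t+\beta(s,\Phi s)\bigr).
\end{equation}

\begin{lemma}\label{split}
Every self-dual chain $\Lambda$ equals $u[M,\Lambda']$ for some $u\in U$, where
$M=\Lambda\cap N$ and $\Lambda'$ is the chain induced on $N^\perp/N=V'$. If
$\Lambda\in X(V)$, then $M\in Z(N)$ and $\Lambda'\in X(V')$.
\end{lemma}

\begin{proof}
Take $0\ne x\in N$. By \eqref{eq:dual} there is $y$ with $(x,y)=1$ and
$v(y)=-v(x)$. Subtracting $\frac12(y,y)x$, we may take $y$ isotropic. The
projection $z\mapsto(z,y)x+(z,x)y$ does not decrease $v$, so the plane spanned
by $x,y$ splits off from $\Lambda$. By induction $\Lambda$ splits along some
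totally isotropic complement of $N^\perp$. The group $U$ is transitive on these
complements. The last assertion holds because being neighbors passes to
subspaces and quotients.
\end{proof}

\subsection{Counting dimensions}
Sets of chains lie in products of Witt vector affine Grassmannians
\cite{Zhu,BS}. All sets below, and the graphs of all maps between them, are
countable unions of constructible sets. Extending $k$ does not change their
dimensions, so until Section~\ref{sec:global} we take $k$ algebraically closed
and uncountable. Then a map $S\to S'$ with fibers of dimension at most $b$ gives
$\dim S\le\dim S'+b$. Equality holds if all fibers have dimension exactly $b$.

\begin{lemma}[cf.\ {\cite[\S5]{GHKR}}]\label{lang}
Let $H$ be an isocrystal with non-negative slopes and $H_0\subset H$ a lattice.
Let $T\subset H$ be bounded and invariant under translation by
$H_0+\Phi H_0$, with $T/H_0$ constructible. Then $\Phi-1$ is surjective on $H$,
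and
\[
\dim\{u\in H/H_0\mid\Phi u-u\in T\}=\dim T/H_0 .
\]
\end{lemma}

\begin{proof}
Choose a lattice $H_*\subset H_0$ with $\Phi H_*\subset H_*$. A $\sigma$-linear
map minus the identity is surjective with finite kernel on any
finite-dimensional $k$-vector space. Hence the same holds for $\Phi-1$ on each
$p^{-i}H_*/p^jH_*$, and surjectivity on $H$ follows by passing to the limit. For
large $i$ the preimage of $T/H_*$ in $p^{-i}H_*/H_*$ has dimension
$\dim T/H_*$. Subtract $\length H_0/H_*$ from both sides.
\end{proof}

\section{Chains without polarization}

In this section $N$ is an isocrystal with slopes in $[0,\frac12]$. The numbers
$e$, $\kappa$ and $\delta(N)$ are as in the introduction.

\subsection{Invariants}\label{sec:inv}
Let $M\in Z(N)$. Choose a basis $(x_i)$ adapted to $v=v_M$ and $v'=v_{\Phi M}$,
and put
\[
v_i=v(x_i),\qquad v_i'=v'(x_i),\qquad \eta_i=v_i'-v_i\in\{1,0,-1\}.
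\]
Among the indices $i$ with $v_i\equiv j\pmod 2$, let $d_j$, $z_j$, $f_j$ count
those with $\eta_i=1,0,-1$ respectively. Put $d=d(M)=d_0+d_1$. This is the sum
over $i=0,1$ of the lengths of $(M_i+\Phi M_i)/M_i$.

Comparing volumes gives $\sum\eta_i=-2e$. Since $M$ and $\Phi M$ have the same
type, $d_0+f_0=d_1+f_1$. Both sides therefore equal $e+d$. Writing the type of
$M$ as $(e+w_0,e+w_1)$, we get
\begin{equation}\label{eq:w}
w_j=d+z_j,\qquad w_0+w_1=\kappa .
\end{equation}

\subsection{Stable chains}
Let $Y(N)\subset Z(N)$ be the locus $d=0$. It is defined by
$M_{i+1}\subset\Phi M_i\subset M_i$ for all $i$.

Put $\Psi=p\Phi^{-2}$. The chains in $Y(N)$ with $w_1=0$ are given by $M_0=L$
and $M_1=p\Phi^{-1}L$, where $L$ is any lattice stable under $\Phi$ and $\Psi$.
The quotient $Q=L/\Psi L$ is a $k$-vector space of dimension $\kappa$. We call
$L$ \emph{cyclic} if $Q$ has a basis $q,\Phi q,\dots,\Phi^{\kappa-1}q$. This is
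an open condition.

\begin{prop}\label{Y}
Both $Y(N)$ and the set of cyclic lattices have dimension $\delta(N)$.
\end{prop}

\begin{proof}
\emph{Step 1: cells for simple $N$.} Let $N$ be simple of rank $h=2e+\kappa$,
so that $\gcd(e,\kappa)=1$. If $e=0$, then $h=1$ and the claim is clear. Assume
$e\ge1$. There are vectors $\epsilon_j$ $(j\in\Z)$ with
$p\epsilon_j=\epsilon_{j+h}$ and $\Phi\epsilon_j=\epsilon_{j+e}$, any $h$
consecutive ones forming a basis. The \emph{order} of a vector is the largest
$j$ such that it lies in $\sum_{i\ge j}W\epsilon_i$.

Let $I$ be the Iwahori subgroup of $\mathrm{GL}(N)$ which preserves orders. It
is normalized by $\Phi$. The $I$-orbit of a chain is determined by the sets
$S_i$ of orders of the non-zero vectors in its members. Each orbit contains a
chain $P$ with $P_i=\sum_{j\in S_i}W\epsilon_j$. If the orbit meets $Y(N)$,
then $S_{i+1}\subset S_i+e\subset S_i$.

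Assume these inclusions. Let $\mathcal B$ be the set of chains $M'$ with
$P_{i+1}\subset M'_i\subset P_i$, and let
$T=\{g\in I\mid g\Phi P\in\mathcal B\}$. Then $gP\in Y(N)$ if and only if
$g^{-1}\Phi(g)\in T$. By the Lang--Steinberg theorem, the map
$g\mapsto g^{-1}\Phi(g)$ is surjective with finite fibers on every congruence
quotient of $I$. The stabilizers of $P$ and $\Phi P$ in $I$ are conjugate under
$\Phi$, so they have the same codimension. Therefore
\[
\dim\bigl(Y(N)\cap IP\bigr)=\dim(\mathcal B\cap I\Phi P).
\]
The set on the right is a product of Schubert cells in Grassmannians of
$\gr_0P$ and $\gr_1P$. The pivots in $\gr_iP$ are $(S_i+e)\setminus S_{i+1}$,
and the non-pivots are $S_i\setminus(S_i+e)$.

Put $\Sigma_i=S_i-ie$. Then
$\Sigma_0\supset\Sigma_1\supset\Sigma_2=\Sigma_0+\kappa$, and each $\Sigma_i$
is stable under adding $e$. For such a set $\Sigma$, call the $e$ elements of
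$\Sigma\setminus(\Sigma+e)$ its \emph{generators}. The dimension above is
\begin{equation}\label{eq:cell}
\sum_{i=0,1}\#\{(g,j)\mid g\text{ a generator of }\Sigma_i,\
j\in\Sigma_i\setminus\Sigma_{i+1},\ g>j+e\}.
\end{equation}

\emph{Step 2: the count.} Pass from $\Sigma_0$ to $\Sigma_1$, and then to
$\Sigma_2$, by removing elements in increasing order. Each of these $\kappa$
moves replaces a generator $j$ by $j+e$. At each move, count the other
generators that lie above $j+e$, below $j$, and in between. Let
$n_+$, $n_-$, $n_0$ be the respective totals, so that
$n_++n_-+n_0=\kappa(e-1)$. Generators only increase, so \eqref{eq:cell} is at
most $n_+$.

Consider the sum of $\lfloor|g-g'|/e\rfloor$ over all pairs of generators. A
move lowers it by one for each generator above, raises it by one for each
generator below, and changes no other term. The sum has the same value for
$\Sigma_0$ and $\Sigma_0+\kappa$, so $n_+=n_-$.

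Label the generators by their classes modulo $e$ and list the labels by the
size of the generators. The process changes this list by $n_0$ transpositions.
Its total effect is to add $\kappa$ to every label, which is an $e$-cycle. Hence
$n_0\ge e-1$, and so $n_+\le(e-1)(\kappa-1)/2=\delta(N)$.

Now take $\Sigma_0=e\Z_{\ge0}+\kappa\Z_{\ge0}$ and $\Sigma_1=\Sigma_2$. Then
\eqref{eq:cell} is
\[
\#\{(\alpha,\alpha')\mid 0\le\alpha<e,\ 1\le\alpha'\le\kappa,\
\alpha\kappa>\alpha'e\}=(e-1)(\kappa-1)/2 .
\]
These lattices are cyclic: any vector of order $0$ serves as $q$. This settles
the simple case.

\emph{Step 3: extensions.} Write $N=N'\oplus N''$ with both summands non-zero
and every slope of $N'$ at least every slope of $N''$. Then
$\delta(N)=\delta(N')+\delta(N'')+\kappa'e''$, and $H=\Hom(N'',N')$ has
non-negative slopes. Taking sub and quotient chains gives a map
$Y(N)\to Y(N')\times Y(N'')$.

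The chains over $(M',M'')$ are $(1+u)(M'\oplus M'')$ with $u\in H/H_0$. Choose
bases as in Section~\ref{sec:inv}, indexed by $i$ for $N'$ and by $j$ for
$N''$. Then $H_0$ is given by $\omega(u_{ij})+v_i-v_j\ge0$. The chain lies in
$Y(N)$ if and only if $y=\Phi u-u$ satisfies
\[
\omega(y_{ij})+v_i-v_j\ge\max(\eta_j,\,-1-\eta_i).
\]
All $\eta$'s here are $0$ or $-1$, so these inequalities define a lattice $H_1$
containing $H_0+\Phi H_0$. The length of $H_1/H_0$ is the number of pairs with
$\eta_i=0$, $\eta_j=-1$ and $v_i-v_j$ odd. As $f''_0=f''_1=e''$, this is
$\kappa'e''$. By Lemma~\ref{lang} every fiber is a subgroup of $H/H_0$ of
dimension $\kappa'e''$. Induction gives $\dim Y(N)=\delta(N)$.

\emph{Step 4: cyclic extensions.} A non-empty open subset of such a group has
full dimension. So it remains to find one cyclic lattice over each pair of
cyclic lattices $L',L''$.

Any $\sigma$-linear map $\bar c:Q''\to Q'$ lifts to a $\sigma$-linear map
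$c:L''\to L'$ with $c(\Psi L'')\subset pL'$. Put
$\Phi_c(x',x'')=(\Phi x'+cx'',\Phi x'')$. The off-diagonal block of
$\Psi_c=p\Phi_c^{-2}$ is $-\Psi c\Phi^{-1}-\Phi^{-1}c\Psi$. It maps $L''$ into
$\Psi L'$, because $p\Phi^{-1}=\Psi\Phi$. Hence
$\Psi_c(L'\oplus L'')=\Psi L'\oplus\Psi L''$, and $\Phi_c$ acts on
$Q'\oplus Q''$ with off-diagonal block $\bar c$.

If $Q''=0$, take $\bar c=0$. Otherwise let $q',q''$ be cyclic vectors. Let
$\bar c$ send $\Phi^{\kappa''-1}q''$ to $q'$ and kill $\Phi^iq''$ for
$i<\kappa''-1$. The $\Phi_c$-stable subspace generated by $q''$ contains $Q''$
and $q'$, so $q''$ is cyclic for $\Phi_c$. Finally, Lemma~\ref{lang} gives
$u\in H$ with $\Phi_c=(1+u)^{-1}\Phi(1+u)$. The lattice $(1+u)(L'\oplus L'')$ is
the one required.
\end{proof}

\subsection{The general case}

\begin{prop}\label{Z}
\begin{enumerate}
\item The locus $d(M)=d$ in $Z(N)$ has dimension at most
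$\delta(N)+d(\kappa-d)$.
\item Let $w_0,w_1\ge0$ be integers with sum $\kappa$, and let $j\in\{0,1\}$.
The chains in $Z(N)$ of type $(e+w_0,e+w_1)$ with $d=d_j=\min(w_0,w_1)$ form a
set of dimension $\delta(N)+w_0w_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $M\in Z(N)$ put $M_i^+=M_i+\Phi M_i$. Then $M^+\in Z(N)$ and
\[
M^+_{i+1}+\Phi^{-1}M^+_{i+1}\ \subset\ M_i\ \subset\
M_i^+\cap\Phi^{-1}M_i^+ .
\]
The quotient of the two outer lattices is a $k$-vector space of dimension
$z_i(M^+)$. Put $d'=d(M^+)$, and add all lengths over $i=0,1$. The two
quotients have total dimension $\kappa-2d'$. The lattices on the right have
colength $d'$ in $M^+$, while $M$ has colength $d$. So, given $M^+$, the chain
$M$ is determined by a subspace of codimension $d-d'$ in a space of dimension
$\kappa-2d'$. These subspaces form a Grassmannian of dimension
\[
(d-d')(\kappa-d-d')=d(\kappa-d)-d'(\kappa-d').
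\]
The slopes of $N$ are non-negative, so iterating $M\mapsto M^+$ reaches $Y(N)$
after finitely many steps. Divide $Z(N)$ into countably many pieces according to
the resulting sequence of values of $d$. On each piece the bounds for the fibers
telescope to $d(\kappa-d)$. Now apply Proposition~\ref{Y}.

(2) Put $w=\min(w_0,w_1)$. The upper bound follows from (1), since
$w(\kappa-w)=w_0w_1$. After reindexing the chains we may assume $j=1$.

Let $L$ be cyclic and let $E\subset L/\Psi L$ be a subspace of dimension $w_0$.
Let $M_0\subset L$ be the preimage of $E$, and put
$M_1=p\Phi^{-1}L=\Phi\Psi L$. This is a chain of type $(e+w_0,e+w_1)$. It lies
in $Z(N)$, since
\[
\Phi M_1=pL\subset M_1,\qquad\Phi^{-1}M_1=\Psi L\subset M_0,\qquad
\Phi^{\pm1}M_0\subset\Phi^{-1}L=M_{-1}.
\]
It has $d_0=0$, and $d_1$ is the rank of $\Phi:E\to Q/E$. This rank takes its
maximal value $w$ on an open set of subspaces $E$. That set is non-empty: let
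$E$ be spanned by members of a cyclic basis that include
$q,\Phi^2q,\dots,\Phi^{2w-2}q$ and exclude
$\Phi q,\Phi^3q,\dots,\Phi^{2w-1}q$. The chain determines $(L,E)$, so
Proposition~\ref{Y} gives the lower bound.
\end{proof}

\section{Dimensions of Rapoport--Zink spaces}

We now use the decomposition \eqref{eq:witt}.

\subsection{The anisotropic case}

\begin{lemma}\label{an}
The set $X(V_\an)$ consists of one chain $\Lambda^\an$. It is fixed by $\Phi$
and has type $(c_0,c_1)$.
\end{lemma}

\begin{proof}
Take a $\Phi$-fixed orthogonal basis $(y_i)$. Let $\Lambda^\an$ be the chain to
which it is adapted, with $v^\an(y_i)=\mathrm{ord}_p(y_i,y_i)$. This chain is
self-dual and $\Phi$-fixed. Each $\gr_i\Lambda^\an$ comes from an anisotropic
space of dimension at most $2$ over $\F_p$.

Let $\Lambda\in X(V_\an)$ and $v=v_\Lambda$. Suppose $v(x)>v^\an(x)=i$. By
\eqref{eq:dual}, $\omega(x,x)>2i$ and $\omega(x,\Phi x)\ge2v(x)-1>2i$. So $x$
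and $\Phi x$ span a totally isotropic subspace of $\gr_i\Lambda^\an$. It must be
a $\Phi$-stable line, which contradicts anisotropy. Thus $v\le v^\an$, and
duality gives equality.
\end{proof}

\subsection{The unipotent fibers}

\begin{prop}\label{fiber}
The fiber of the map $X(V)\to Z(N)$, $\Lambda\mapsto\Lambda\cap N$, over any
$M\in Z(N)$ is non-empty of dimension
\[
\binom d2+z_0z_1+d_0(z_1+c_1)+d_1(z_0+c_0)
+\lfloor c_1/2\rfloor z_0+\lfloor c_0/2\rfloor z_1 .
\]
\end{prop}

\begin{proof}
Put $\Lambda=[M,\Lambda^\an]$, $v=v_\Lambda$ and $v'=v_{\Phi\Lambda}$, and use
the basis of Section~\ref{sec:inv}. By Lemmas~\ref{split} and~\ref{an} the fiber
consists of the chains $u\Lambda$ for which $u^{-1}\Phi(u)\cdot\Phi\Lambda$ is a
neighbor of $\Lambda$. By \eqref{eq:u}, the stabilizer of $\Lambda$ in $U$ is
given by $s\in H^1$ and $t\in H^2$, where
\[
H^1=\{s\mid v(s_i)\ge-v_i\},\qquad H^2=\{t\mid\omega(t_{ij})\ge-v_i-v_j\}.
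\]

We first determine when $u(s,t)\Phi\Lambda$ is a neighbor of $\Lambda$. This
means that $v(uy)\ge v'(y)-1$ for all $y$. Put $q_{ij}=-\frac12(s_i,s_j)$. By
\eqref{eq:u} and \eqref{eq:dual} the conditions are
\begin{align}
v(s_i)&\ge-1-\min(v_i,v_i')&&\text{for all }i,\label{eq:s}\\
\omega(t_{ij}+q_{ij})&\ge-1-v_i-v_j'&&\text{for all }i,j.\label{eq:t}
\end{align}
The matrix $t$ is alternating and $q$ is symmetric. So \eqref{eq:t} can be
solved for $t$ exactly when
\begin{equation}\label{eq:q}
\omega(q_{ij})\ge-1-\max(v_i+v_j',\,v_i'+v_j)\qquad\text{for all }i,j.
\end{equation}
The solutions then form a coset of the lattice
\[
T^2=\{t\mid\omega(t_{ij})\ge-1-v_i-v_j-\min(\eta_i,\eta_j)\}
\supset H^2+\Phi H^2 .
\]
A pair $i<j$ contributes $1$ to the length of $T^2/H^2$ in two cases: when
$\eta_i=\eta_j=1$, and when $\min(\eta_i,\eta_j)=0$ with $v_i+v_j$ odd. Other
pairs contribute nothing. Hence
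\begin{equation}\label{eq:T2}
\length T^2/H^2=\binom d2+z_0z_1+d_0z_1+d_1z_0 .
\end{equation}

Let $T^1$ be the set of $s$ satisfying \eqref{eq:s} and \eqref{eq:q}. Since
$\omega(q_{ij})\ge v(s_i)+v(s_j)$, condition \eqref{eq:q} follows from
\eqref{eq:s} unless $\eta_i=\eta_j=0$ and $v_i+v_j$ is even. Multiply the $x_i$
by powers of $p$ so that all $v_i\in\{0,1\}$. In the remaining case
\eqref{eq:q} says that the classes of $s_i$ and $s_j$ in
$\gr_{-1-v_i}\Lambda^\an$ are orthogonal. It follows that $T^1$ is invariant
under
\[
H^1+\Phi H^1=\{s\mid v(s_i)\ge-\max(v_i,v_i')\}.
\]

Modulo $H^1$, the vector $s_i$ vanishes if $\eta_i=-1$. It is arbitrary in
$\gr_{-1-v_i}\Lambda^\an$ if $\eta_i=1$. The $z_j$ vectors with $\eta_i=0$ and
$v_i=j$ must span a totally isotropic subspace of a non-degenerate space of
dimension $c_{1-j}\le2$. So they all vanish if $c_{1-j}\le1$, and they all lie
on the same one of two lines if $c_{1-j}=2$. Hence
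\begin{equation}\label{eq:T1}
\dim T^1/H^1=d_0c_1+d_1c_0+\lfloor c_1/2\rfloor z_0+\lfloor c_0/2\rfloor z_1 .
\end{equation}

Both $N\otimes V_\an$ and $\wedge^2N$ have non-negative slopes. By
\eqref{eq:heis} we may apply Lemma~\ref{lang} first to $s$ and then, for fixed
$s$, to $t$. The dimension of the fiber is the sum of \eqref{eq:T2} and
\eqref{eq:T1}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(1)}
If $M$ has type $(e+w_0,e+w_1)$, then the chains above it have type $a$ with
$a_j=2(e+w_j)+c_j$. So the $w_j$ are those of the theorem. The criterion for
non-emptiness follows from \eqref{eq:w} and Propositions~\ref{Z}(2)
and~\ref{fiber}.

Put $b=\max(w_0+c_0,w_1+c_1)$. We have $0\le d\le w$ and $z_j=w_j-d$. Thus
\[
d(\kappa-d)+z_0z_1=w_0w_1,\qquad d_0(z_1+c_1)+d_1(z_0+c_0)\le d(b-d).
\]
The inequality is an equality when $d=d_j$ for a suitable $j$. By
Propositions~\ref{Z}(1) and~\ref{fiber}, the part of $X^a(V)$ with a given $d$
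has dimension at most
\[
g(d)=\delta(N)+w_0w_1+db-\frac{d(d+1)}2
+\lfloor c_1/2\rfloor(w_0-d)+\lfloor c_0/2\rfloor(w_1-d).
\]
For $d<w$,
\[
g(d+1)-g(d)\ge\max(c_0,c_1)-\lfloor c_0/2\rfloor-\lfloor c_1/2\rfloor\ge0 .
\]
So $\dim X^a(V)\le g(w)$. By Proposition~\ref{Z}(2) this value is attained.
\qed

\subsection{Proof of Corollary~\ref{det}}
We use Theorem~\ref{main}(2), which is proved in Section~\ref{sec:global}. Let
$a=(m,m)$. Since $c_0\equiv c_1\pmod 2$, the $w_j$ are integers exactly when
$c_0\equiv m\pmod2$. They are then non-negative, because $w_0+w_1=\kappa\ge0$
and $|w_0-w_1|\le1$. Up to the shift there are four cases:
\[
\begin{array}{c|cccc}
(c_0,c_1)&(1,1)&(0,0)&(2,0)&(2,2)\\
(w_0,w_1)&(r,r)&(r,r)&(r-1,r)&(r-1,r-1)\\
2\bigl(g(w)-\delta(N)\bigr)&r(3r+1)&r(3r-1)&r(3r-1)&r(3r-3).
\end{array}
\]
This is the stated formula. \qed

\begin{remark}
The same argument applies when the form on $V$ is alternating. This corresponds
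to an involution of $B\otimes\Q_p$ that fixes $\Pi$ and acts non-trivially on
$\Z_{p^2}$. Then $V_\an=0$ and $t$ is symmetric, so its diagonal adds $d$ to
\eqref{eq:T2}. The dimension becomes
$\delta(N)+w_0w_1+w\max(w_0,w_1)-\binom w2$. For slope zero and $a=(2,2)$ this
is $2$, as found in \cite{Oki,Wang}.
\end{remark}

\section{The supersingular case}

In this section $V$ has slope zero.

\subsection{Adding a hyperbolic plane}
For $\Lambda\in X(V)$ put
$R_i=(\Lambda_{i+1}+\Phi\Lambda_{i+1})/\Lambda_{i+1}\subset\gr_i\Lambda$. Then
$R_i^\perp=(\Lambda_i\cap\Phi\Lambda_i)/\Lambda_{i+1}$ contains $R_i$. Since
$\Phi$ preserves volumes, the codimension of $R_i^\perp$ is $\dim R_{i-1}$. So
the $R_i$ are totally isotropic of a common dimension, the \emph{rank} of
$\Lambda$.

\begin{lemma}\label{step}
Let $V=(K_0x\oplus K_0x^*)\perp V'$, where $x,x^*$ is a $\Phi$-fixed hyperbolic
pair. Fix $\Lambda'\in X(V')$ of type $a'$ and rank $\rho$. Consider the chains
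$\Lambda\in X(V)$ which induce $\Lambda'$ and have a given value
$v_\Lambda(x)\equiv j\pmod2$. They have rank $\rho$ or $\rho+1$. Those of rank
$\rho$ form a set of dimension $\rho$. Those of rank $\rho+1$, if there are any,
form a set of dimension $a'_{1-j}-\rho-1$.
\end{lemma}

\begin{proof}
After a shift and a rescaling of $x$, assume $v_\Lambda(x)=-1$, so that $j=1$.
Write $\Lambda=u(s)\Lambda^\circ$ with $\Lambda^\circ$ split and
$s\in V'/\Lambda'_1$, and put $y=\Phi s-s$. By \eqref{eq:u}, $\Lambda$ lies in
$X(V)$ if and only if $y\in\Lambda_0'\cap\Phi\Lambda_0'$ and $(y,y)\in pW$. That
is, $y$ reduces to an isotropic vector $\bar y$ of $R_0(\Lambda')^\perp$.

We have $\Lambda_0^\circ=Wpx\oplus\Lambda_0'\oplus Wx^*$. The rank of $\Lambda$
is the length of $(\Lambda_0^\circ+u(y)\Phi\Lambda_0^\circ)/\Lambda_0^\circ$.
This module is isomorphic to
\[
\Phi\Lambda_0'\big/\{z\in\Lambda_0'\cap\Phi\Lambda_0'\mid(y,z)\in pW\}.
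\]
Its length is $\rho$ if $\bar y\in R_0(\Lambda')$, and $\rho+1$ otherwise. The
isotropic vectors of $R_0^\perp\setminus R_0$, if there are any, form a
hypersurface in $R_0^\perp$. Now apply Lemma~\ref{lang}.
\end{proof}

\subsection{The largest components}
Let $m\ge2$ and $X=X^{(m,m)}(V)$. Let $\bbL=\Phi\bbL$ be a lattice with
$\bbL\subset\bbL^\vee$ of colength $m-2n$, and put
$S_\bbL=\{\Lambda\in X\mid\Lambda_0\subset\bbL\}$. The quadratic space
$\bbL/p\bbL^\vee$ is defined over $\F_p$ and has dimension $m+2n$. For a
self-dual chain with $\Lambda_0\subset\bbL$, membership in $X(V)$ reduces to
$(\Lambda_1,\Phi\Lambda_1)\subset pW$. So the map
$\Lambda\mapsto E=\Lambda_1/p\bbL^\vee$ identifies $S_\bbL$ with the perfection
of the variety in Theorem~\ref{ssintro}. This variety is a finite union of
parabolic Deligne--Lusztig varieties. The shift gives a second family of closed
subsets of the same shape. Call the members of the two families
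\emph{special}.

\begin{thm}\label{ss}
Suppose that $c_0\equiv m\pmod2$ and $\dim V_\an\le2$. The irreducible components
of $X$ of maximal dimension $mn-n(n+1)/2$ are exactly the irreducible components
of the special subsets. If $m\ge8$, then $X$ also has components of smaller
dimension.
\end{thm}

\begin{proof}
A special subset is cut out locally by $n^2$ equations in an orthogonal
Grassmannian of dimension $n(m+n)-n(n+1)/2$. So all its components have maximal
dimension.

For the converse, build $V$ from $V_\an$ by adding $\Phi$-fixed hyperbolic pairs
one at a time. Each $\Lambda\in X$ induces a chain at every stage. Divide $X$
into countably many pieces according to the values $v(x)$ and the ranks at all
stages. We compute the dimension of a piece with Lemma~\ref{step}.

To a chain of type $a'$ and rank $\rho$ attach the number
$\phi=\rho(a'_0+a'_1-2\rho-1)/2$. A step of parity $j$ increases $a'_j$ by $2$.
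If it preserves the rank, it adds to the dimension exactly the increase of
$\phi$. If it raises the rank from $\rho$ to $\rho+1$, it adds the increase of
$\phi$ plus
\[
\frac{a'_{1-j}-a'_j-1}2\le n-\rho-\frac12 .
\]
The inequality holds because $a'_{1-j}\le m$, while $a'_j\ge2\rho$ and
$a'_j\equiv m\pmod2$. At the last stage $\rho\le n$ and $\phi\le m(m-1)/4$. So
the piece has dimension at most
\[
\frac{m(m-1)}4+\frac{n^2}2=mn-\frac{n(n+1)}2 .
\]
If equality holds, the final rank is $n$, and the first step that raises the
rank starts from $a'_{1-j}=m$ and $a'_j=m-2n$. The last $n$ steps then all have
parity $j$. By the shift we may take $j=1$.

Let $\Lambda$ lie in such a piece, and let $N'$ be the span of the vectors $x$
of the last $n$ steps. Then $\gr_0(\Lambda\cap N')=0$. Put
$P=\Lambda_0\cap N'=\Lambda_1\cap N'$. Since
$\Phi^{\pm1}\Lambda_1\subset\Lambda_0$, we have $\Phi P=P$. Hence
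$p^{-1}P\subset\Lambda_{-1}\cap\Phi\Lambda_{-1}$. Its image in
$\gr_{-1}\Lambda$ is a totally isotropic subspace of dimension $n$ inside
$R_{-1}^\perp$. But $R_{-1}$ has dimension $n$ and is maximal isotropic, so this
image is $R_{-1}$. Therefore
\[
\bbL:=\Lambda_0+p^{-1}P=\Lambda_0+\Phi\Lambda_0
\]
satisfies $\Phi\bbL\subset\bbL$, and so $\Phi\bbL=\bbL$. It is integral, of
colength $m-2n$ in its dual. Thus $\Lambda\in S_\bbL$. The complement of the
special subsets therefore has smaller dimension. There are only countably many
special subsets, and the first assertion follows.

For the second, take a hyperbolic basis $y_i,y_i^*$ $(1\le i\le3)$ of a split
space of dimension $6$ over $\F_p$. The isometry $\gamma$ given by
$y_1\mapsto y_2\mapsto y_1^*\mapsto y_2^*\mapsto y_1$ and
$y_3\leftrightarrow y_3^*$ has determinant $1$. By Lang's theorem $\gamma\sigma$
is conjugate to $\sigma$. So there is an isotropic line $E$ with
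$(E,\sigma E)=0$ and $(E,\sigma^2E)\ne0$.

Inside a $\Phi$-fixed self-dual lattice, $E$ defines a point of type $(4,2)$ for
the split isocrystal of rank $6$, with
$(\Lambda_1,\Phi^2\Lambda_1)\not\subset pW$. Its shift has type $(2,4)$ and
satisfies $(\Lambda_0,\Phi^2\Lambda_0)\not\subset W$. For $m\ge8$, form the
orthogonal sum of these two chains and a $\Phi$-fixed chain of type
$(m-6,m-6)$. This is a point of $X$ which lies in no special subset.
\end{proof}

\section{Dimensions of Newton strata}\label{sec:global}

We return to $k=\overline\F_p$ and prove Theorem~\ref{main}(2). The argument is
given directly on $\calM$, since points with $a\ne(m,m)$ do not come from a
Shimura variety.

\subsection{Non-emptiness}

\begin{lemma}
The stratum $\calM_V^a$ is non-empty if and only if $X^a(V)$ is non-empty.
\end{lemma}

\begin{proof}
Necessity is clear from Section~\ref{sec:dieu}. For the converse it is enough to
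realize $V$ by a polarized abelian variety with $B$-action up to isogeny. We can
then choose a member of the isogeny class on which $O_B$ acts and whose
Dieudonn\'e module lies in $X^a(V)$. Multiplying the polarization by a square
prime to $p$ makes it integral. Every abelian variety with $B$-action has a
compatible polarization \cite[Lemma 9.2]{Kot}. We treat the orthogonal summands
of $V$ separately.

Consider $N_i\oplus N_i^\vee$ with $e_i>0$. This quadratic isocrystal is
determined by its slopes. Choose an imaginary quadratic field $K$ in which $p$
splits and the other primes ramified in $B$ do not split. Honda--Tate theory
gives an abelian variety of dimension $2h_i$ with slopes $\frac12\pm e_i/h_i$,
whose endomorphism algebra $\Delta$ is central simple of degree $2h_i$ over $K$.
Its invariants are $\frac12\pm e_i/h_i$ above $p$ and $0$ elsewhere. Comparing
invariants gives $\Delta\simeq B\otimes_\Q\Delta'$, where $\Delta'$ has degree
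$h_i$ and invariants $\pm e_i/h_i$. So $B$ acts.

Let the slope zero part of $V$ have rank $2m'$. The algebra $B$ acts on a
supersingular abelian surface up to isogeny, and hence on a supersingular $A$ of
dimension $2m'$. Let $\mathcal P$ be the space of symmetric $B$-compatible
elements of $\Hom(A,A^t)\otimes\Q$. As $A$ is supersingular,
$\mathcal P\otimes\Q_p$ is the space of all symmetric forms on the $\Phi$-fixed
vectors of its isocrystal. The polarizations are the rational points of a
non-empty open cone in $\mathcal P\otimes\mathbb R$. By weak approximation they
realize every non-degenerate isometry class.
\end{proof}

\subsection{Leaves}
Fix $x\in\calM^a_V\cap\calM_D$, with $p$-divisible group $(H,\lambda,\iota)$.
Let $\calC$ be the locus in the Siegel moduli space on which the polarized
$p$-divisible group is geometrically isomorphic to $(H,\lambda)$. We use three
known facts.
\begin{itemize}
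\item[(i)] The leaf $\calC$ is locally closed \cite{Oort}. Over its perfection,
the isomorphisms with $(H,\lambda)$ form a pro-\'etale torsor under the
profinite group $\Aut(H,\lambda)$ \cite[\S4.3]{CS}.
\item[(ii)] The neutral component $\mathcal E$ of the functor
$R\mapsto\End(H_R)[1/p]$ is a nilpotent $\Q_p$-algebra. It is the universal
cover of a formal $p$-divisible group, which corresponds to the negative slope
part of the isocrystal $\End(\bbM[1/p])$. A summand of slope $-\nu$ and rank $h$
contributes $\nu h$ to the dimension \cite[\S\S4.1--4.2]{CS}.
\item[(iii)] Let $\mathcal G\subset1+\mathcal E$ be the subgroup preserving
$\lambda$. Changing the rigidification of the constant deformation identifies
$\mathcal G$ with the perfection of the formal completion of $\calC$ at the
image of $x$ \cite[\S5]{Kim}.
\end{itemize}

\begin{lemma}\label{leaf}
The locus $C\subset\calM_D$ on which $(A,\lambda,\iota)[p^\infty]$ is isomorphic
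to $(H,\lambda,\iota)$ is locally closed of dimension $\ell(V)$. Over its
perfection these isomorphisms form a pro-\'etale torsor $\Ig$ under
$\Gamma=\Aut(H,\lambda,\iota)$.
\end{lemma}

\begin{proof}
Pull the torsor in (i) back to the preimage of $\calC$ in $\calM_D$. On it, the
$O_B$-action defines a continuous map to the space of $*$-embeddings
$O_B\otimes\Z_p\to\End(H)$. The orbits of $\Aut(H,\lambda)$ in this space are
open, since $B\otimes\Q_p$ is semisimple. So $C$ is open and closed in the
preimage of $\calC$, and the fiber over $\iota$ is the torsor $\Ig$.

The elements of reduced norm $1$ preserve $\lambda$. They generate
$O_B\otimes\Z_p$ as a $\Z_p$-algebra, as they include the $(p+1)$-st roots of
unity and $(1+\Pi)/(1-\Pi)$. By Serre--Tate theory, the completion of $C$ at $x$
is therefore their fixed locus in the completion of $\calC$, up to nilpotents.
Under (iii) they act on $\mathcal G$ by conjugation. So the perfected fixed locus
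is the centralizer of $B$ in $\mathcal G$.

The logarithm identifies this centralizer with the direct summand of
$\mathcal E$ consisting of the $B$-linear elements that are skew for $\lambda$.
By Section~\ref{sec:dieu} the corresponding summand of $\End(\bbM[1/p])$ is
$\mathfrak{so}(V)\simeq\wedge^2V$. By (ii) the dimension is
$\sum_{i<j}\bigl((\nu_i-\nu_j)+(\nu_i+\nu_j)\bigr)=\ell(V)$. This applies at
every point of $C$.
\end{proof}

\subsection{Proof of Theorems~\ref{main}(2) and~\ref{ssintro}}
The space $X=X^a(V)$ is the perfection of a closed subscheme of the
Rapoport--Zink space of $H$; see \cite{RZ} and \cite[\S3.2]{Zhu}. Modifying an
abelian variety by the $p$-power quasi-isogeny attached to a point of $X$
defines a morphism
\[
\pi:\Ig\times X\longrightarrow\calM_D^{\mathrm{perf}} .
\]
Its image is $\calM^a_V\cap\calM_D$, because every point of this stratum can be
modified by such a quasi-isogeny so as to lie in $C$.

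Let $X'\subset X$ be closed and quasi-compact. An open subgroup
$\Gamma'\subset\Gamma$ acts trivially on $X'$, so $\pi$ factors there through
$(\Ig/\Gamma')\times X'$. Consider the fiber of this factorization over a point
$A$. It is a quotient by $\Gamma'$ of the set of those isomorphisms from the
quadratic isocrystal of $A$ to $V$ which carry the chain of $A$ into $X'$. That
set is compact, so the fiber is finite. Since $\Ig/\Gamma'$ is finite \'etale
over the perfection of $C$, Lemma~\ref{leaf} gives
$\dim(\calM^a_V\cap\calM_D)=\ell(V)+\dim X$. This proves
Theorem~\ref{main}(2).

If $V$ has slope zero, then $\ell(V)=\delta(N)=e=0$. Corollary~\ref{det} shows
that the supersingular locus of $\calM_K$ has dimension $mn-n(n+1)/2$, and that
this value is attained exactly when $\dim V_\an\le2$. The leaf $C$ is finite, so
$\pi$ covers the stratum by copies of $X$. Theorem~\ref{ssintro} now follows from
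Theorem~\ref{ss}. \qed

\begin{question}
Two natural problems remain open.
\begin{enumerate}
\item What are the dimensions when the center of $B$ is an arbitrary totally
real field?
\item Which components of smaller dimension does the supersingular locus have?
\end{enumerate}
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} B.~Bhatt and P.~Scholze, Projectivity of the Witt vector affine
Grassmannian. \emph{Invent. Math.} \textbf{209} (2017).

\bibitem{CS} A.~Caraiani and P.~Scholze, On the generic part of the cohomology
of compact unitary Shimura varieties. \emph{Ann. of Math.} \textbf{186} (2017).

\bibitem{GI} O.~Goldman and N.~Iwahori, The space of $\mathfrak p$-adic norms.
\emph{Acta Math.} \textbf{109} (1963).

\bibitem{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, Dimensions of
some affine Deligne--Lusztig varieties. \emph{Ann. Sci. \'Ecole Norm. Sup.}
\textbf{39} (2006).

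\bibitem{GHN} U.~G\"ortz, X.~He and S.~Nie, Fully Hodge--Newton decomposable
Shimura varieties. \emph{Peking Math. J.} \textbf{2} (2019).

\bibitem{GHR} U.~G\"ortz, X.~He and M.~Rapoport, Extremal cases of
Rapoport--Zink spaces. arXiv:1909.00423.

\bibitem{GY} U.~G\"ortz and C.-F.~Yu, The supersingular locus in Siegel modular
varieties with Iwahori level structure. \emph{Math. Ann.} \textbf{353} (2012).

\bibitem{Ham} P.~Hamacher, The geometry of Newton strata in the reduction modulo
$p$ of Shimura varieties of PEL type. \emph{Duke Math. J.} \textbf{164} (2015).

\bibitem{HZ} Q.~He and R.~Zhou, On the basic locus of GSpin Shimura varieties
with vertex stabilizer level. arXiv:2505.08911.

\bibitem{He} X.~He, Kottwitz--Rapoport conjecture on unions of affine
Deligne--Lusztig varieties. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{49}
(2016).

\bibitem{HY} X.~He and Q.~Yu, Dimension formula of the affine Deligne--Lusztig
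variety $X(\mu,b)$. arXiv:2005.09799.

\bibitem{dJO} A.~J.~de Jong and F.~Oort, Purity of the stratification by Newton
polygons. \emph{J. Amer. Math. Soc.} \textbf{13} (2000).

\bibitem{Kim} W.~Kim, On central leaves of Hodge-type Shimura varieties with
parahoric level structure. \emph{Math. Z.} \textbf{291} (2019);
arXiv:1703.04470.

\bibitem{Kot} R.~Kottwitz, Points on some Shimura varieties over finite fields.
\emph{J. Amer. Math. Soc.} \textbf{5} (1992).

\bibitem{LO} K.-Z.~Li and F.~Oort, \emph{Moduli of supersingular abelian
varieties}. Lecture Notes in Math. 1680, Springer, 1998.

\bibitem{Man} E.~Mantovan, On the cohomology of certain PEL-type Shimura
varieties. \emph{Duke Math. J.} \textbf{129} (2005).

\bibitem{Oki} Y.~Oki, On supersingular loci of Shimura varieties for
quaternionic unitary groups of degree $2$. arXiv:1907.07026.

\bibitem{Oort} F.~Oort, Foliations in moduli spaces of abelian varieties.
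\emph{J. Amer. Math. Soc.} \textbf{17} (2004).

\bibitem{Rap} M.~Rapoport, A guide to the reduction modulo $p$ of Shimura
varieties. \emph{Ast\'erisque} \textbf{298} (2005).

\bibitem{RTW} M.~Rapoport, U.~Terstiege and S.~Wilson, The supersingular locus
of the Shimura variety for $\mathrm{GU}(1,n-1)$ over a ramified prime.
arXiv:1301.1226.

\bibitem{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible
groups}. Ann. of Math. Studies 141, Princeton, 1996.

\bibitem{Sad1} A.~Sadhukhan, On the dimension of some union of affine
Deligne--Lusztig varieties. arXiv:2212.06670.

\bibitem{Sad2} A.~Sadhukhan, A dimension formula of closed affine
Deligne--Lusztig varieties of parahoric level. arXiv:2406.17765.

\bibitem{V1} E.~Viehmann, Moduli spaces of $p$-divisible groups.
\emph{J. Algebraic Geom.} \textbf{17} (2008).

\bibitem{V2} E.~Viehmann, The global structure of moduli spaces of polarized
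$p$-divisible groups. \emph{Doc. Math.} \textbf{13} (2008).

\bibitem{Wang} H.~Wang, On the Bruhat--Tits stratification of a quaternionic
unitary Rapoport--Zink space. arXiv:1907.05999.

\bibitem{Yu} C.-F.~Yu, On reduction of moduli schemes of abelian varieties with
definite quaternion multiplications. arXiv:1306.1400.

\bibitem{Zhu} X.~Zhu, Affine Grassmannians and the geometric Satake in mixed
characteristic. \emph{Ann. of Math.} \textbf{185} (2017).

\end{thebibliography}
\end{document}
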